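\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\ep}{\epsilon}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Op}{\operatorname{Op}_h}
\newcommand{\Psic}{\Psi_h^{\mathrm{comp}}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{From complex absorption to damping, by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Christianson, Schenck, Vasy and
Wunsch: if no undamped geodesic touches the support of the damping, then
a polynomial resolvent bound for the Laplacian with a complex absorbing
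potential implies a bound of the same order for the damped operator. The
proof consists of one commutator identity, which treats both operators
at once, followed by Green's formula. It does not use propagation
estimates through trapped sets, and it also gives the converse
implication.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,g)$ be a closed connected Riemannian manifold, let
$\Delta_g\geq 0$ be its Laplacian, and let $a\geq 0$ be a smooth function
on $X$. For $0<h\leq 1$ we compare the resolvents of the two operators
\begin{equation}\label{e:two}
h^2\Delta_g+iha\qquad\text{and}\qquad h^2\Delta_g+ia .
\end{equation}
The first governs the high frequency behaviour of the \emph{damped wave
equation}
\[
(\partial_t^2+\Delta_g+a\,\partial_t)u=0 .
\]
In the second, $a$ enters the principal symbol and is called a
\emph{complex absorbing potential}.

Write $p=|\xi|_g^2$, let $\Phi_t$ be the Hamilton flow of $p$, and let
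$\pi:T^*X\to X$ be the projection. The \emph{undamped set} is
\[
\cN=\{\rho\in S^*X:\ a(\pi(\Phi_t\rho))=0\text{ for all }t\in\mathbb R\}.
\]
When $\cN$ is empty, geometric control holds and the energy of damped
waves decays exponentially \cite{RT,BLR}. Otherwise one looks for decay
rates for smoother data, and these follow from resolvent bounds for the
first operator in \eqref{e:two}; see \cite{Le} for an account of the
literature.

\subsection{Motivation}
Scattering theory supplies bounds for the second operator under various
assumptions on the flow near $\cN$, for instance in \cite{NZ,WZ}.
Christianson--Schenck--Vasy--Wunsch \cite{CSVW} showed that any such
polynomial bound passes to the first operator without loss.

Their proof, the only one we know of, follows the black box strategy of
Burq--Zworski \cite{BZ}. A solution is cut off to the region where the
two operators agree, and the commutator with the cutoff is estimated by
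two separate results. For the damped operator one uses propagation of
singularities. For the absorbing operator one uses a theorem of
Datchev--Vasy \cite{DV2}: truncating the resolvent on one side, away from
the trapped set, replaces the loss due to trapping by its square root.
Most of the difficulty lies in that theorem. It rests on the
semiclassical outgoing property of the resolvent, on an escape function
adapted to the flowout of the trapped set \cite{DV1}, and on an induction
that gains half a power of $h$ at each step.

We keep from \cite{CSVW} the cutoff and the idea of gaining a square root
from each operator. All of the propagation theory is replaced by
Lemma~\ref{l:main}, which is proved in one step from the identity
\eqref{e:comm} between the damping and its time average. This identity
has no remainder, and the average is non-negative as an operator, so no
induction is needed. The average runs over both signs of time, so
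incoming and outgoing trajectories need not be distinguished.

Averaging along the flow is an old device, used by Weinstein \cite{We}
and, for damped waves, by Sj\"ostrand \cite{Sj}. Our averaged operator is
a semiclassical version of the Gramian of control theory, whose
ellipticity is exploited by Dehman--Lebeau \cite{DL} and
Laurent--L\'eautaud \cite{LL}. Bounded commutants have also been used
before to obtain estimates away from trapping; see
\cite[Lemma~2.2]{BGH} and the introduction of \cite{DV1}. The observation
made here is that the commutant produced by averaging, although it is
built from the \emph{undamped} evolution, still works for absorption of
size one.

\subsection{Results}
As in \cite{CSVW}, we assume throughout that
\begin{equation}\label{e:sep}
\overline{\pi(\cN)}\cap\supp a=\emptyset .
\end{equation}
The following is \cite[Theorem~1.1]{CSVW}.

\begin{thm}\label{t:main}
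Fix $\delta\in(0,1)$ and put $I=[1-\delta,1+\delta]$. Suppose that
$1\leq\alpha(h)=\cO(h^{-K})$ for some $K\in\mathbb Z$, and that
\[
\|(h^2\Delta_g+ia-z)^{-1}\|_{L^2\to L^2}\leq\frac{\alpha(h)}{h},
\qquad z\in I .
\]
Then there are constants $C,c_0>0$ such that
\[
\|(h^2\Delta_g+iha-z)^{-1}\|_{L^2\to L^2}\leq C\,\frac{\alpha(h)}{h},
\qquad z\in I+i[-c_0,c_0]\frac{h}{\alpha(h)} .
\]
\end{thm}

\begin{rem}
The proof treats one value of $h$ and of $\Re z$ at a time. Thus if the
hypothesis is known only for some of these values, for instance for small
$h$, the conclusion holds for the same values.
\end{rem}

\begin{rem}
The two operators play symmetric roles in the proof. The converse of
Theorem~\ref{t:main} therefore holds as well, as does the analogous
statement for any two intermediate strengths of damping; see
Corollary~\ref{c:all}.
\end{rem}

Section~\ref{s:prelim} fixes notation and states the textbook facts that
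we use. The proof occupies Sections~\ref{s:avg} and~\ref{s:proof}.

\section{Operators with absorption of variable strength}\label{s:prelim}

For $z\in I$ and $h\leq\mu\leq1$, set
\[
P_\mu=h^2\Delta_g+i\mu a-z:\ H^2(X)\to L^2(X).
\]
Thus $P_h$ is the damped operator and $P_1$ the absorbing one. We write
$\|\cdot\|$ and $\ang{\cdot,\cdot}$ for the norm and inner product of
$L^2(X)$, the latter being linear in its first argument. Since $z$ is
real,
\begin{equation}\label{e:diss}
\mu\|\sqrt a\,w\|^2=\Im\ang{P_\mu w,w}\leq\|P_\mu w\|\,\|w\| .
\end{equation}

By \eqref{e:sep} we may fix an open set $\Omega\supset\supp a$ with
$\overline\Omega\cap\pi(\cN)=\emptyset$, and a function
$\chi\in C_c^\infty(\Omega;[0,1])$ equal to $1$ near $\supp a$. Put
\[
\|w\|_\Omega^2=\int_\Omega\big(|w|^2+|h\nabla w|^2\big).
\]

We use the standard semiclassical calculus, as in \cite[Chapter~14]{Zw}
or \cite[Appendix~E]{DZ}, with classes $\Psi_h^k$, quantization $\Op$ and
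principal symbol $\sigma_h$. The compactly microlocalized operators form
the class $\Psic$; they are smoothing. An operator $A\in\Psi_h^0$ is
bounded on $L^2$ uniformly in $h$, and its norm is $\cO(h)$ if
$\sigma_h(A)=0$. If $f_1,f_2$ are bounded functions on $X$ with disjoint
supports, then $f_1Af_2$ has norm $\cO(h^\infty)$. We need two further
facts.

\begin{lemma}[Elliptic estimate; see {\cite[\S E.2]{DZ}}]\label{l:ell}
Let $E$ range over a bounded subset of $\Psi_h^2$, and suppose that
$|\sigma_h(E)|\geq c(1+p)$ on $\pi^{-1}(\overline\Omega)$ for a fixed
$c>0$. Then, uniformly in $E$,
\[
\|w\|_\Omega\leq C\|Ew\|+\cO(h^\infty)\|w\|,\qquad w\in H^2(X).
\]
\end{lemma}

\begin{lemma}[Egorov's theorem; see {\cite[Theorem~11.1]{Zw}},
{\cite[\S3]{DG}}]\label{l:eg}
If $Q\in\Psic$, then $Q(t)=e^{ith\Delta_g}Qe^{-ith\Delta_g}$ is a smooth
family in $\Psic$, with uniform bounds for $t$ in any fixed bounded
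interval, and $\sigma_h(Q(t))=\sigma_h(Q)\circ\Phi_t$.
\end{lemma}

\section{Averaging and damping estimates}\label{s:avg}

The next lemma says that a quasimode of width $\ep h$ has mass $\cO(\ep)$
in $\Omega$, whatever the strength of the damping.

\begin{lemma}\label{l:main}
For every $N\geq1$ there are $C_1,h_1>0$ with the following property. Let
$0<h\leq h_1$, $z\in I$, $h\leq\mu\leq1$ and $h^N\leq\ep\leq1$. Then for
$w\in H^2(X)$,
\[
\|w\|\leq1,\quad\|P_\mu w\|\leq\ep h
\qquad\Longrightarrow\qquad
\|w\|_\Omega\leq C_1\sqrt\ep .
\]
\end{lemma}

\begin{proof}
Constants below are independent of $h,z,\mu,\ep$ and $w$. Since
$\ep\geq h^N$, every $\cO(h^\infty)$ term is at most $C\ep h$.

\emph{The average.} Take $b\in C_c^\infty(T^*X;\mathbb R)$ equal to $1$
on $p^{-1}(I)$, and put $B=\Op(b)$ and $Q=aB^*Ba$. With $Q(t)$ as in
Lemma~\ref{l:eg}, define
\[
M=\int_{-T}^TQ(t)\,dt,\qquad G=\int_{-T}^T\int_0^tQ(s)\,ds\,dt .
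\]
Both are self-adjoint elements of $\Psic$, and $M\geq0$. Since
$\frac ih[h^2\Delta_g,Q(s)]=Q'(s)$, we have exactly
\begin{equation}\label{e:comm}
\frac ih[h^2\Delta_g,G]=M-2TQ .
\end{equation}

The principal symbol of $M$ is
$m=\int_{-T}^T(ab)^2\circ\Phi_t\,dt\geq0$. Every geodesic through
$\overline\Omega$ meets $\{a>0\}$. Hence the open sets $\{m>0\}$, which
increase with $T$, cover the compact set
$p^{-1}(I)\cap\pi^{-1}(\overline\Omega)$. Fix $T$ so that $m>0$ on this
set. The principal symbol of $P_\mu+iM$ has modulus at least $|p-z+im|$,
which is at least $c(1+p)$ over $\overline\Omega$. Lemma~\ref{l:ell} and
the inequality $M^2\leq\|M\|M$ now give
\begin{equation}\label{e:ell}
\|w\|_\Omega^2\leq C\|P_\mu w\|^2+C\|Mw\|^2+\cO(h^\infty)
\leq C\ep+C\ang{Mw,w}.
\end{equation}

\emph{The commutator.} By \eqref{e:comm},
\begin{equation}\label{e:pair}
h\ang{Mw,w}=2Th\|Baw\|^2+2\Im\ang{P_\mu w,Gw}-2\mu\Re\ang{aw,Gw}.
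\end{equation}
By \eqref{e:diss},
\begin{equation}\label{e:aw}
h\|\sqrt a\,w\|^2\leq\mu\|\sqrt a\,w\|^2\leq\ep h ,
\end{equation}
so the first two terms on the right of \eqref{e:pair} are at most
$C\ep h$.

For the third we use H\"ormander's square root trick. Fix a constant
$L>\sup|\sigma_h(G)|$ and let $S=\Op\big(\sqrt{L^2-\sigma_h(G)^2}\big)$.
The operator $GaG+S^*aS-L^2a$ has principal symbol zero, and
$S^*aS\geq0$, so
\[
\|\sqrt a\,Gf\|^2\leq L^2\|\sqrt a\,f\|^2+Ch\|f\|^2,\qquad f\in L^2(X).
\]
Take $f=\chi w$, and note that $\sqrt a\,\chi=\sqrt a$ and
$\sqrt a\,G(1-\chi)=\cO(h^\infty)$. Using \eqref{e:aw} and $\mu\leq1$, we
get
\begin{equation}\label{e:aGw}
\mu\|\sqrt a\,Gw\|^2\leq Ch\big(\ep+\|w\|_\Omega^2\big).
\end{equation}
By \eqref{e:aw}, \eqref{e:aGw} and the Cauchy--Schwarz inequality,
\[
\mu|\ang{aw,Gw}|\leq Ch\big(\ep+\sqrt\ep\,\|w\|_\Omega\big).
\]
Inserting these bounds in \eqref{e:pair}, and the result in
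\eqref{e:ell}, we find
\[
\|w\|_\Omega^2\leq C\ep+C\sqrt\ep\,\|w\|_\Omega ,
\]
which proves the lemma.
\end{proof}

\begin{rem}
Under the hypothesis of Theorem~\ref{t:main}, the choice $\mu=1$,
$\ep=1/\alpha$ gives
$\|P_1^{-1}f\|_\Omega\leq C_1h^{-1}\sqrt\alpha\,\|f\|$ for small $h$. Up
to duality, this is the estimate of \cite{DV2} that is quoted in
\cite{CSVW}. The case $\mu=h$ takes the place of propagation of
singularities.
\end{rem}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

Let $z\in I$ and write $\alpha=\alpha(h)$. We claim that if $c\in(0,1)$
is small enough, independently of $h$ and $z$, then no $u\in H^2(X)$
satisfies
\begin{equation}\label{e:u}
\|u\|=1,\qquad\|P_hu\|\leq ch/\alpha .
\end{equation}
Given such a $u$, put $v=(h/\alpha)P_1^{-1}\bar u$. By hypothesis,
\[
\|v\|\leq1,\qquad\|P_1v\|=h/\alpha,\qquad u\,P_1v=(h/\alpha)|u|^2 .
\]

Take $C_1,h_1$ from Lemma~\ref{l:main} with $N=|K|+1$; they do not depend
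on $c$. There is $h_0=h_0(c)\in(0,\min(h_1,1)]$ such that
$c/\alpha\geq h^N$ for $h\leq h_0$. For these $h$, apply the lemma to $u$
with $(\mu,\ep)=(h,c/\alpha)$ and to $v$ with $(\mu,\ep)=(1,1/\alpha)$.
This gives
\[
\|u\|_\Omega\leq C_1\sqrt{c/\alpha},\qquad
\|v\|_\Omega\leq C_1\sqrt{1/\alpha}.
\]
Since $(1-\chi)a=0$, Green's formula reads
\[
\int_X(1-\chi)\,(u\,P_1v-v\,P_hu)
=h^2\int_X\nabla\chi\cdot(v\nabla u-u\nabla v).
\]
The right side has modulus at most
$h\|\nabla\chi\|_\infty\|u\|_\Omega\|v\|_\Omega$. Multiplying by
$\alpha/h$, we obtain
\[
\int_X(1-\chi)|u|^2\leq c+C_1^2\|\nabla\chi\|_\infty\sqrt c .
\]
Also $\int_X\chi|u|^2\leq\|u\|_\Omega^2\leq C_1^2c$. Adding the two
inequalities gives
\[
1\leq(1+C_1^2)\,c+C_1^2\|\nabla\chi\|_\infty\sqrt c ,
\]
which is false for small $c$. Fix such a $c$, and with it $h_0$. The
claim is proved for $h\leq h_0$, and it remains true there if $c$ is
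decreased.

For $h_0<h\leq1$ no cutoff is needed. We have
\[
\int_X(u\,P_1v-v\,P_hu)=i(1-h)\int_Xauv ,
\]
while $\|\sqrt a\,u\|^2\leq c/\alpha$ and $\|\sqrt a\,v\|^2\leq h/\alpha$
by \eqref{e:diss}. Hence
\begin{equation}\label{e:large}
1\leq c+\frac{1-h}{\sqrt h}\sqrt c\leq c+\sqrt{c/h_0},
\end{equation}
which is false once $c\leq h_0/4$. This proves the claim.

Thus $\|P_hu\|\geq(ch/\alpha)\|u\|$ for all $u\in H^2(X)$, and so
\[
\|(P_h-i\tau)u\|\geq\frac{ch}{2\alpha}\|u\|
\qquad\text{whenever }|\tau|\leq\frac{ch}{2\alpha}.
\]
The operator $P_h-i\tau:H^2\to L^2$ is a compact perturbation of the
isomorphism $h^2\Delta_g+1$. Being injective, it is invertible. The
theorem follows with $C=2/c$ and $c_0=c/2$. \qed

\medskip

The same argument compares any two strengths of damping. The case
$\nu=h$, $\mu=1$ below is the converse of Theorem~\ref{t:main}.

\begin{cor}\label{c:all}
Let $1\leq\alpha(h)=\cO(h^{-K})$. There is $C>0$ such that for all
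$h\in(0,1]$, $z\in I$ and $\mu,\nu\in[h,1]$,
\[
\|P_\nu^{-1}\|_{L^2\to L^2}\leq\frac{\alpha(h)}h
\qquad\Longrightarrow\qquad
\|P_\mu^{-1}\|_{L^2\to L^2}\leq C\,\frac{\alpha(h)}h .
\]
\end{cor}

\begin{proof}
Replace $P_h$ by $P_\mu$ and $P_1$ by $P_\nu$ in the proof above. For
$h\leq h_0$ nothing changes, because Lemma~\ref{l:main} is uniform in the
strength of the damping. In \eqref{e:large}, the factor $(1-h)/\sqrt h$
becomes $|\nu-\mu|/\sqrt{\mu\nu}$, which is again at most $h^{-1/2}$.
\end{proof}

\end{document}
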